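\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Rational Dialogues and Individual Introspection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents with a common prior and partitional information reach a consensus if they keep announcing their posteriors over a strongly connected network. We determine exactly how much introspection this classical result requires. An agent's possibility relation must be transitive and \emph{almost nested}: among the possibility sets that contain any given state, each is incomparable with at most one other. Every group of such agents reaches a consensus. Conversely, any violation of the condition allows a single agent to sustain permanent disagreement in a group whose other members are all fully introspective. When signals about a binary state are conditionally independent, almost nested agents end up with the posterior based on all their signals, even if none of them is negatively introspective. Finally, for nested agents the worst-case time to approximate agreement is linear in the depth of nesting and does not otherwise depend on the state space.

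\bigskip
JEL CLASSIFICATION: C70, D82, D83
\end{abstract}

\section{Introduction}

\subsection{Background and motivating example}

Must people who keep exchanging opinions end up agreeing? \citet{GP} proved that two Bayesians with a common prior must, and \citet{PK} extended the result to any group in which information can travel from everyone to everyone else. Both theorems assume that information is partitional. Each agent is therefore fully introspective: she knows what she knows, and she knows what she does not know.

The role of this assumption is well understood in two neighboring problems. The first is the static agreement theorem of \citet{Aumann}, which survives the loss of negative introspection \citep{Samet,Geanakoplos}. The second is full information sharing, studied by \citet{Crescenzi}. He shows that when differently introspective agents tell each other everything they know, the outcome is determined by the one or two strongest reasoners among them. He also observes that the literature on dialogues, in which only opinions are exchanged, has considered only fully introspective agents.

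These results suggest two conjectures about dialogues. One is that positive introspection is enough for consensus. The other is that fully introspective members make up for the mistakes of the rest. Both are false.

Consider an inspector examining a machine. The machine is sound (state $z$) with probability $4/7$, and has one of three faults (states $x_1,x_2,x_3$) with probability $1/7$ each. The inspector recognizes a sound machine. When a fault is present, she rules out the other two faults but still thinks that the machine may be sound. Her possibility sets are
\[
P(z)=\{z\},\qquad P(x_k)=\{x_k,z\}\quad(k=1,2,3).
\]
This relation is reflexive and transitive, so she is positively introspective and Aumann's theorem applies to her. Her posterior probability of a fault is either $0$ or $1/5$. Its mean squared error is $48/175$, which exceeds the error $12/49$ of simply reporting the prior.

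We will show that one person who reasons like the inspector can keep a group of otherwise flawless Bayesians from ever agreeing. If there were two faults instead of three, this could not happen under any prior or in any strongly connected network.

\subsection{Research questions, contributions, and results}

We ask three questions. Which possibility relations guarantee that a dialogue ends in consensus? What does the group then know? And how long does it take?

Our main result, Theorem~\ref{thm:main}, answers the first question for all reflexive relations on finite state spaces. Say that two possibility sets \emph{cross} if they overlap and neither contains the other. Consensus is guaranteed if and only if the relation is transitive and, among the sets containing any one state, none crosses two others. This condition is strictly stronger than positive introspection. It is strictly weaker than the combination of transitivity and nestedness with which \citet{Geanakoplos} rules out speculation. It is also needed agent by agent, since a single violator can prevent consensus when everyone else has partitional information. Thus the strongest reasoners determine what a group knows under full sharing, but its weakest member can stop it from agreeing.

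Sufficiency rests on an identity that expresses an agent's gain in accuracy through the graph of her crossing sets. For necessity, we reduce every violation to one of three small configurations. We then build a ring of partitional agents that converts the violator's opinion back into the message she started from.

The answer to the second question is a corollary. With conditionally independent signals, the consensus is the opinion of a fully introspective observer who sees all the signals. Theorem~\ref{thm:speed} answers the third question for nested agents. If at most $h$ possibility sets contain any one state, squared disagreement summed over all rounds is $O(h)$ on any fixed network. This order is attained by three agents, who disagree substantially for a number of rounds proportional to $h$.

\subsection{Paper structure}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:accuracy} studies the accuracy of a single agent. Section~\ref{sec:consensus} characterizes consensus, and Section~\ref{sec:speed} deals with its speed. Section~\ref{sec:discussion} discusses related work and variants of the model. The proofs of the numbered results are in the Appendix.

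\section{Possibility relations and dialogues}\label{sec:model}

\subsection{Possibility relations}

Let $\Omega$ be a finite set of states with a common prior $\mu$ of full support. A \emph{possibility relation} $P$ assigns to each state $\omega$ a \emph{possibility set} $P(\omega)\subseteq\Omega$. All relations in this paper are reflexive, i.e., $\omega\in P(\omega)$. The relation is \emph{transitive} if $\omega'\in P(\omega)$ implies $P(\omega')\subseteq P(\omega)$, and \emph{partitional} if it is an equivalence relation. These two properties correspond to positive and to full introspection. A function on $\Omega$ is \emph{known} under $P$ if it is constant on every possibility set.

Write $\A$ for the family of distinct possibility sets, and $\A(z)$ for the family of those that contain the state $z$. The relation $P$ is:
\begin{itemize}
\item \emph{nested} if it is transitive and no two possibility sets cross;
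\item \emph{almost nested} if it is transitive and, for every $z$, each member of $\A(z)$ crosses at most one member of $\A(z)$.
\end{itemize}
Note that we include transitivity in both definitions. The \emph{depth} of a nested relation is $\max_z|\A(z)|$. The partitional relations are the nested relations of depth one.

We need to speak of the same way of reasoning in different environments. Let $R$ be a reflexive relation on a finite set $X$. We say that $P$ is \emph{patterned on} $R$ if there are a map $x:\Omega\to X$ and an equivalence relation $\sim$ on $\Omega$ such that
\[
\omega'\in P(\omega)\iff \omega'\sim\omega\ \text{ and }\ x(\omega')\in R(x(\omega)).
\]
In words, the agent processes the signal $x$ according to $R$, and she processes the rest of her information correctly.

\begin{lemma}\label{lem:inherit}
Let $P$ be patterned on $R$. If $R$ is almost nested, so is $P$. If $R$ is nested of depth at most $h$, so is $P$.
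\end{lemma}
\begin{proof}See Appendix~\ref{app:accuracy}.\end{proof}

\subsection{Dialogues}

There are finitely many agents, at least two, and agent $i$ has a possibility relation $P_i$. A \emph{network} is a directed graph without loops that specifies who hears whom. We always assume that it is strongly connected. A \emph{ring} is a network consisting of a single directed cycle.

The agents discuss a random variable $f:\Omega\to[0,1]$. In each round, everyone announces her estimate of $f$ and discards the states that are inconsistent with what she hears. Starting from $P_i^0=P_i$, let
\begin{align*}
m_i^t(\omega)&=\E[f\mid P_i^t(\omega)],\\
P_i^{t+1}(\omega)&=\{\omega'\in P_i^t(\omega):m_j^t(\omega')=m_j^t(\omega)\text{ for every $j$ whom $i$ hears}\}.
\end{align*}
This is the usual updating rule of the literature on dialogues. When $f$ is the indicator of an event, the estimates are posterior probabilities.

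Each $P_i^t$ is patterned on $P_i$. Since $\Omega$ is finite, relations and estimates eventually stop changing, and we denote their final values by $P_i^\infty$ and $m_i^\infty$. The dialogue \emph{reaches a consensus} if $m_i^\infty=m_j^\infty$ for all $i$ and $j$.

\section{Accuracy}\label{sec:accuracy}

Fix a transitive relation $P$, and let $m(\omega)=\E[f\mid P(\omega)]$. Write $L(v)=\E(f-v)^2$ for the mean squared error of an estimate $v$. If $P$ is partitional, then $m$ is at least as accurate as every estimate known under $P$. The inspector shows that this can fail without partitions. The next lemma locates the source of the failure.

\begin{lemma}\label{lem:identity}
Let $P$ be transitive and let $v$ be known under $P$. There are numbers $(c_A)_{A\in\A}$ such that $m(z)-v(z)=\sum_{A\in\A(z)}c_A$ for every $z$, and
\begin{equation}\label{eq:identity}
L(v)-L(m)=\sum_{z\in\Omega}\mu(z)\Bigg[\sum_{A\in\A(z)}c_A^2\;-\;2\!\!\sum_{\substack{\{A,B\}\subseteq\A(z)\\ A,B\text{ cross}}}\!\!c_Ac_B\Bigg].
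\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:accuracy}.\end{proof}

Form a graph on $\A(z)$ by joining the sets that cross. The bracket in \eqref{eq:identity} is the quadratic form of the identity matrix minus the adjacency matrix of this graph. It is positive semidefinite exactly when no vertex has two neighbors. This explains the definition of almost nestedness.

\begin{proposition}\label{prop:accuracy}
Let $P$ be transitive and let $v$ be known under $P$.
\begin{itemize}
\item[(i)] If $P$ is almost nested, then $L(m)\le L(v)$, with equality only if $m=v$.
\item[(ii)] If $P$ is nested of depth at most $h$, then $\E(m-v)^2\le h\,[L(v)-L(m)]$.
\item[(iii)] If $m$ is known under $P$, then $\E[(f-m)\varphi]=0$ for every function $\varphi$ that depends on $\omega$ only through $P(\omega)$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix~\ref{app:accuracy}.\end{proof}

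\section{Consensus}\label{sec:consensus}

\begin{theorem}\label{thm:main}
Let $R$ be a reflexive relation on a finite set. The following are equivalent.
\begin{itemize}
\item[(a)] $R$ is almost nested.
\item[(b)] Every dialogue in which one agent's relation is patterned on $R$, and all other relations are almost nested, reaches a consensus.
\item[(c)] Every dialogue on a ring about the probability of an event, in which one agent's relation is patterned on $R$ and all other relations are partitional, reaches a consensus.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

In particular, every group of almost nested agents reaches a consensus, and its members need not reason alike. Once learning has stopped, each of them is at least as accurate as anyone she hears. Strong connectedness makes them all equally accurate, and Proposition~\ref{prop:accuracy} then makes their opinions equal.

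The converse takes more work, because a loss of accuracy is not yet a disagreement. We need a situation in which the violator hears an opinion $q$ and announces a different opinion $m$, while nobody learns anything. So $m$ must be passed through a chain of Bayesians and come back as exactly $q$, state by state. Each Bayesian who changes the opinion makes it more accurate, and these gains must add up to the violator's loss. The proof changes the opinion in many small steps, so that the gains are small enough to be absorbed, and then removes the remaining discrepancy exactly.

\subsection{The value of the consensus}

Let $\Omega=\{0,1\}\times X_1\times\dots\times X_N$, with typical state $(\theta,x_1,\dots,x_N)$, and let $f=\theta$. Agent $i$ processes her signal according to a partial order $R_i$ on $X_i$, so that
\[
P_i(\theta,x)=\{(\theta',x'):x_i'\in R_i(x_i)\}.
\]
Antisymmetry of $R_i$ only says that different signals lead to different possibility sets.

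\begin{corollary*}
Suppose that the signals are independent conditional on $\theta$ and that every $R_i$ is almost nested. Then, on every network and for every agent $i$,
\[
m_i^\infty=\Pr(\theta=1\mid x_1,\dots,x_N).
\]
\end{corollary*}
\begin{proof}See Appendix~\ref{app:corollary}.\end{proof}

The corollary extends a theorem of \citet{MST} to non-partitional agents. It can also be compared with \citet{Crescenzi}. In his model, a group of positively introspective agents with these relations attains only $\bigcap_iP_i$, and a fully introspective member is needed to identify the profile of signals. Here the group obtains the posterior based on that profile without any such member. The reason is that listeners condition on the exact opinions they hear. They thereby draw inferences from a speaker's ignorance that the speaker herself misses.

\section{The speed of agreement}\label{sec:speed}

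\citet{Aaronson} showed that partitional agents agree approximately after a number of rounds that does not depend on the state space. For nested agents, the relevant parameter is depth.

\begin{theorem}\label{thm:speed}
\begin{itemize}
\item[(i)] Suppose that every $P_i$ is nested of depth at most $h$ and that the network has diameter $D$. Then
\[
\sum_{t=0}^\infty\max_{i,j}\E(m_i^t-m_j^t)^2\le 9(D+1)^2h.
\]
\item[(ii)] For every integer $h\ge8$, there is a dialogue among three agents on a ring, each nested of depth at most $h$, in which $\E(m_1^t-m_2^t)^2\ge1/600$ for all $t\le h/8-1$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendix~\ref{app:speed}.\end{proof}

By part (i), there are at most $9(D+1)^2h/(\delta\varepsilon^2)$ rounds in which some pair of agents disagrees by more than $\varepsilon$ with probability more than $\delta$. By part (ii), the dependence on $h$ cannot be improved.

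With infinite depth, disagreement can be permanent. Let $b_1,b_2,b_3$ be independent and uniform on $[0,1]$, with indices taken modulo $3$. Agent $i$ hears agent $i-1$ and observes $b_{i-1}$. She places $b_i$ in $[b_i,1]$ if $b_i\ge b_{i-1}$, and in $[0,b_i]$ otherwise. The computation in Appendix~\ref{app:speed} shows that her estimate of $\sum_j(b_j-\1[b_j\ge b_{j-1}])$ is $b_i-1/2$. Her listener already knows this number, so nobody ever learns anything.

\section{Discussion}\label{sec:discussion}

\subsection{Related work}

Work on dialogues since \citet{GP} and \citet{PK} has varied the network and the message function \citep{Krasucki,Sugiura}, the precision of messages \citep{Matsuhisa}, and the size of the state space \citep{Crescenzi22}. We keep posteriors as messages and vary the agents' introspection. The comparison of payoffs along the links of a network, used in the sufficiency part of Theorem~\ref{thm:main}, is the imitation argument of \citet{GK}. The use of squared error to bound the length of a dialogue is due to \citet{Aaronson}.

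Static agreement without partitions is studied by \citet{Samet}, \citet{RW}, \citet{Geanakoplos}, and \citet{Lederman}. The closest result to ours is Geanakoplos's theorem that information is harmless in every decision problem exactly when it is reflexive, transitive and nested. \citet{Dorst} relate this value of information to accuracy under all proper scoring rules at once. Consensus on posteriors turns out to depend on the quadratic rule alone, which is why it tolerates some crossing. We are not aware of an earlier necessary and sufficient condition on possibility relations for consensus on posteriors.

Theorem~\ref{thm:main} contrasts with the results of \citet{MF} and \citet{Crescenzi}, in which the most rational members of a group determine the outcome. Two ingredients of our constructions have precedents. The approximation of a rearrangement by successive conditional expectations (Lemma~\ref{lem:swap}) appears in \citet{CG}, and we include a proof for finite spaces. The variable $z$ in Appendix~\ref{app:speed} is a chain of overlapping cells of the kind familiar from work on approximate common knowledge \citep[e.g.,][]{Neeman}.

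\subsection{Announcing decisions}

Suppose that agents announce optimal actions for a common payoff function $u(a,\omega)$, with finitely many actions and a unique optimum on each non-empty event. The exact condition for consensus is then nestedness. This is essentially a consequence of Geanakoplos's theorem, and the argument is short.

For a nested agent, let $a_A$ be the optimal action on $A\in\A$. Let $a_A^+$ be the optimal action on the smallest possibility set that strictly contains $A$. If there is no such set, let $a_A^+$ be the known action of a given neighbor. By telescoping, the agent's expected payoff exceeds the neighbor's by
\[
\sum_{A\in\A}\sum_{z\in A}\mu(z)\,[u(a_A,z)-u(a_A^+,z)].
\]
This is positive unless the two agents always act alike. Consensus follows as in Theorem~\ref{thm:main}.

A relation that is not nested contains one of two configurations of three states. Give them equal probability, and let the agents announce whether they accept a bet.
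\begin{itemize}
\item If $P(x)$ and $P(y)$ cross and contain $z$, let the bet pay $(2,2,-3)$ on $(x,y,z)$. The agent always rejects, and an uninformed partner always accepts.
\item If $y\in P(x)$, $z\in P(y)$ and $z\notin P(x)$, let it pay $(-2,3,-4)$. The agent accepts only at $x$, and a partner with partition $\{\{x\},\{y,z\}\}$ always rejects.
\end{itemize}
In both cases nobody learns anything.

\subsection{Hearing oneself}

In our dialogues a speaker does not update on her own announcement. For a partitional agent this makes no difference, since her estimate is already known to her. For other agents it would be an additional act of introspection, and a powerful one. If a transitive agent does update in this way, her final estimate $m$ is known to her. Proposition~\ref{prop:accuracy}(iii) with $\varphi=m-v$ then gives $L(v)-L(m)=\E(m-v)^2$, so she can take the place of an almost nested agent in Theorem~\ref{thm:main}(b). The inspector prevents consensus only because she draws no inference from the opinion she holds.

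\subsection{Scope of the results}

Theorem~\ref{thm:main} characterizes the relations that are safe on \emph{all} networks, and its counterexamples are long directed rings. It does not identify the relations that are safe for two agents, or on undirected networks. Theorem~\ref{thm:speed} is sharp in $h$, but we make no such claim about $D$ or $\varepsilon$, and the theorem does not cover relations with crossing sets.

\appendix
\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:inherit} and \ref{lem:identity} and of Proposition \ref{prop:accuracy}}\label{app:accuracy}

For a reflexive and transitive relation, $z\in P(\omega)$ if and only if $P(z)\subseteq P(\omega)$. We use this fact repeatedly.

\begin{proof}[Proof of Lemma \ref{lem:inherit}]
Transitivity is clearly inherited. If $P(\omega)$ and $P(\omega')$ both contain $z$, then $\omega\sim\omega'$. Hence
\[
P(\omega')\subseteq P(\omega)\iff\omega'\in P(\omega)\iff R(x(\omega'))\subseteq R(x(\omega)).
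\]
So $P(\omega)\mapsto R(x(\omega))$ is an order embedding of $\A(z)$ into the family of possibility sets of $R$ that contain $x(z)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Given any numbers $(d_A)_{A\in\A}$, we can solve the equations $d_A=\sum_{B\in\A,\,B\supseteq A}c_B$ recursively, starting from the largest sets. Then
\begin{equation}\label{eq:expansion}
d_{P(z)}=\sum_{A\in\A}c_A\1_A(z)\quad\text{for all }z.
\end{equation}
Take $d_A=\E[f-v\mid A]$. Since $v$ is known, $d_{P(z)}=m(z)-v(z)$, which is the first claim. It follows that
\[
\E[(f-v)(m-v)]=\sum_{A\in\A}c_A\,\mu(A)\,d_A=\sum_z\mu(z)\sum_{\substack{A,B\in\A(z)\\A\subseteq B}}c_Ac_B.
\]
Now $L(v)-L(m)=2\E[(f-v)(m-v)]-\E(m-v)^2$. Expand $(\sum_{A\in\A(z)}c_A)^2$ in the last term. The products over distinct comparable sets cancel, which leaves \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:accuracy}]
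(i) No set belongs to two crossing pairs in $\A(z)$. So the bracket in \eqref{eq:identity} is the sum of $(c_A-c_B)^2$ over those pairs and of $c_A^2$ over the remaining sets. The set $P(z)$ is contained in every member of $\A(z)$, so the bracket is at least $c_{P(z)}^2$. Thus $L(v)\ge L(m)$. Equality forces $c_A=0$ for all $A$, and hence $m=v$.

(ii) The bracket equals $\sum_{A\in\A(z)}c_A^2$. By the Cauchy--Schwarz inequality, this is at least $(m(z)-v(z))^2/h$.

(iii) If $m$ is known, then $\E[(f-m)\1_A]=0$ for every $A\in\A$. By \eqref{eq:expansion}, $\varphi$ is a linear combination of these indicators.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Assume (a), and consider a dialogue as in (b). By Lemma~\ref{lem:inherit}, every $P_i^\infty$ is almost nested. If $i$ hears $j$, then $m_j^\infty$ is known under $P_i^\infty$, so $L(m_i^\infty)\le L(m_j^\infty)$. By strong connectedness, all these errors are equal. Proposition~\ref{prop:accuracy}(i) gives $m_i^\infty=m_j^\infty$ along every link, and (b) follows. Clearly (b) implies (c).

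From now on, suppose that $R$, a relation on $X$, is not almost nested. We construct a dialogue that violates (c) in five steps.

\subsubsection*{Step 1: Three configurations}

A \emph{test} consists of a non-empty set $Y\subseteq X$, positive rational masses $w(y)$ and rational values $g(y)$ for $y\in Y$, and a rational \emph{reference number} $a$. Let $m(y)$ be the $w$-weighted average of $g$ over $R(y)\cap Y$, and let $q$ be its weighted average over $Y$.

Given a finite family of tests, let $S$ be the disjoint union of their sets. We regard $w,g,m,q,a$ as functions on $S$, so that $q$ and $a$ are constant on each test. Let $G$ be the set of all values of $m$ and $a$. For $t\notin G$, define
\[
H(t)=\sum_{s\in S}w(s)\,(g(s)-t)\,\big(\1[m(s)>t]-\1[a(s)>t]\big).
\]
The function $H$ is additive over tests. It is affine between consecutive points of $G$ and vanishes outside $[\min G,\max G]$. The \emph{$c$-mirror} of a test replaces $g$ by $c-g$ and $a$ by $c-a$. This replaces the test's function $H(t)$ by $H(c-t)$.

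\begin{lemma}\label{lem:tests}
There is a family of two tests, with $m$ non-constant on each, such that $H(t)\le-1/4$ for all $t\in(\min G,\max G)\setminus G$.
\end{lemma}

\begin{proof}
We take one test, with function $H_0$, and its $c$-mirror. Then $H(t)=H_0(t)+H_0(c-t)$. By symmetry, it suffices to check $t\le c/2$.

\emph{Case 1: $R$ is not transitive.} There are distinct $x,y,z$ with $y\in R(x)$, $z\in R(y)$ and $z\notin R(x)$. On $(x,y,z)$, take
\[
w=(1,1,20),\qquad g=(-2,4,-\tfrac1{10}),\qquad a=0,\qquad c=\tfrac12.
\]
The products $wg$ are $(-2,4,-2)$, and $m(x)=1$. Both $R(y)$ and $R(z)$ contain $z$, so $|m(y)|,|m(z)|\le1/5$ whatever else these sets contain. Thus $\min G=-1/2$ and $\max G=1$.

For $0<t<1$ we have $H_0(t)=\sum_{m>t}w(g-t)\le2$, because the sum includes $x$. For $t<0$ we have $H_0(t)=\sum_{m<t}w(t-g)\le2$, because the sum excludes $x$. On $(1/5,1)$ we have $H_0(t)=-2-t$. Hence $H(t)\le2-9/4$ for $-1/2<t\le1/4$.

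If $R$ is transitive, there are $z,x_1,x_2,x_3$ such that the three sets $R(x_k)$ are distinct and contain $z$, and $R(x_1)$ crosses the other two. No $x_k$ lies in $R(z)$, since otherwise $R(x_k)$ would be contained in all three sets. We take $Y=\{z,x_1,x_2,x_3\}$, listed in this order. For $t<a$, note that $H_0(t)=\sum_{m<t}w(t-g)$.

\emph{Case 2: $R(x_2)$ and $R(x_3)$ cross.} Then $R(x_k)\cap Y=\{x_k,z\}$ for each $k$. Take
\[
w=(4,1,1,1),\qquad g=(0,5,5,5),\qquad a=c=2.
\]
Then $m=(0,1,1,1)$ and $G=\{0,1,2\}$. The function $H_0$ equals $4t$ on $(0,1)$ and $7t-15$ on $(1,2)$. So $H(t)=-1-3t$ on $(0,1)$.

\emph{Case 3: they do not cross, say $R(x_2)\subset R(x_3)$.} Then $R(x_k)\cap Y=\{x_k,z\}$ for $k=1,2$, and $R(x_3)\cap Y=\{x_3,x_2,z\}$. Take
\[
w=(11,1,1,1),\qquad g=(0,48,36,29),\qquad a=c=8.
\]
Then $m=(0,4,3,5)$ and $G=\{0,3,4,5,8\}$. On the four successive intervals, $H_0$ equals $11t$, $12t-36$, $13t-84$ and $14t-113$. So $H(t)=-1-3t$ on $(0,3)$ and $H(t)=-16-t$ on $(3,4)$.
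\end{proof}

\subsubsection*{Step 2: Balancing}

A one-point test with mass $p$, value $b$ and reference number $a$ has $m=q=b$. It contributes $p|b-t|$ to $H(t)$ when $t$ lies between $a$ and $b$, and zero otherwise.

Start with the family of Lemma~\ref{lem:tests}. For every $(a,b)\in G\times G$, add such a test, with a mass so small that still $H\le-1/8$ on $(\min G,\max G)\setminus G$. Between consecutive points $a<b$ of $G$, we can now write
\[
-H(t)=p(b-t)+p'(t-a)
\]
with $p$ and $p'$ positive and rational. Add a one-point test with mass $p$, value $b$ and reference number $a$. Add another with mass $p'$, value $a$ and reference number $b$. After this has been done for all consecutive pairs, $H$ vanishes off $G$. Normalize $w$ to be a probability on the resulting set $S$.

The slope and the intercept of $H$ vanish on every interval of $\mathbb R\setminus G$. Taking differences across a point $x\in G$ gives
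\[
\Pr(m=x)=\Pr(a=x),\qquad \E[g\1_{m=x}]=\E[g\1_{a=x}]=\E[q\1_{a=x}].
\]
The last equality holds because $\{a=x\}$ is a union of tests.

Since the masses are rational, we can split the points of $S$ into atoms of equal probability. Choose a permutation $\pi$ of the atoms that maps $\{m=x\}$ onto $\{a=x\}$ for every $x\in G$, and put $r=q\circ\pi$. Let $y_-=\min G$ and $y_+=\max G$. For some $\beta>0$, we then have
\begin{equation}\label{eq:r}
\E[(g-r)\1_{m=x}]=0\quad\text{and}\quad\Pr(m=x,\ r=y_\pm)\ge3\beta\qquad\text{for all }x\in G.
\end{equation}
The second property comes from the one-point tests with reference number $x$ and value $y_\pm$.

\subsubsection*{Step 3: Rearranging by averaging}

\begin{lemma}\label{lem:swap}
Let $q$ be a function on a finite set of equally likely atoms, let $\pi$ be a permutation of the atoms, and let $\varepsilon>0$. After each atom is split into sufficiently many equal parts, some finite sequence of conditional expectations turns $q$ into a function within $\varepsilon$ of $q\circ\pi$ in $L^1$.
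\end{lemma}

\begin{proof}
Conditional expectations are contractions in $L^1$, and $\pi$ is a product of transpositions. So it suffices to treat the transposition of two atoms $A$ and $B$, with an error that tends to zero as the number $k$ of parts grows. We only average within $A\cup B$, so by linearity we may assume that $q=1$ on $A$ and $q=0$ on $B$.

Call the parts $A_1,\dots,A_k$ and $B_1,\dots,B_k$. Run through the pairs $(i,j)$ in lexicographic order, and at each pair replace the current function on $A_i\cup B_j$ by its average $T(i,j)$. Then
\[
T(i,j)=\tfrac12T(i,j-1)+\tfrac12T(i-1,j),\qquad T(i,0)=1,\qquad T(0,j)=0.
\]
Thus $T(i,j)$ is the probability that a fair coin shows $j$ heads before it shows $i$ tails. The final value on $A_i$ is $T(i,k)$. For each $\delta>0$, the law of large numbers shows that this tends to zero uniformly over $i\le(1-\delta)k$. Hence the final mean on $A$ tends to $0$. Averaging preserves the total, so the final mean on $B$ tends to $1$. All values lie in $[0,1]$, which gives convergence in $L^1$.
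\end{proof}

\subsubsection*{Step 4: An exact chain}

\begin{lemma}\label{lem:chain}
For some $n\ge4$, there are a random point $s\in S$ with law $w$ and finite-valued random variables $Z_1,\dots,Z_{n-1}$ with the following properties. Put $Z_0=m(s)$, $Z_n=v_n=q(s)$, and $v_k=\E[v_{k+1}\mid Z_k]$ for $0\le k<n$. Then:
\begin{itemize}
\item[(i)] $v_0=\E[g(s)\mid Z_0]$;
\item[(ii)] the $n-1$ variables $s,\ (Z_1,Z_2),\ Z_3,\dots,Z_{n-1}$ take every combination of their possible values with positive probability.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Let $Z_{n-1},\dots,Z_3$ record the cells of the partitions given by Lemma~\ref{lem:swap}, in the order in which they are applied. We may assume that there is at least one partition. Let $Z_2=r$. Then $\E|v_3-Z_2|<\varepsilon$, and hence $\E|v_2-Z_2|<\varepsilon$.

Next, with probability $\eta>0$ and independently of everything else, replace $(Z_2,\dots,Z_{n-1})$ by a uniform draw from the product of their ranges. Recompute $v_{n-1},\dots,v_2$. These functions depend continuously on $\eta$. So for small $\eta$ we still have $\E|v_2-Z_2|<\varepsilon$, and by \eqref{eq:r},
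\[
|\E[(g-Z_2)\1_{m=x}]|<\varepsilon\quad\text{and}\quad\Pr(m=x,\ Z_2=y_\pm)\ge2\beta\qquad\text{for all }x\in G.
\]

Put $e_x=\E[(g-v_2)\1_{m=x}]$. Then $|e_x|<2\varepsilon$, and $\sum_xe_x=0$ because $\E v_2=\E q=\E g$. Let $\Delta$ be the value of $v_2$ on $\{Z_2=y_+\}$ minus its value on $\{Z_2=y_-\}$. These two values are within $\varepsilon/(2\beta)$ of $y_+$ and $y_-$. Since $\beta$ does not depend on $\varepsilon$, we can choose $\varepsilon$ so small that $\Delta>0$ and $|e_x|/\Delta<\beta$ for all $x$.

It remains to define $Z_1$. Let $*$ be a new symbol. Using a lottery that depends only on $(m,Z_2)$, set $Z_1=*$ in such a way that
\[
\Pr(m=x,\ Z_2=y_\pm,\ Z_1=*)=\beta\mp e_x/\Delta.
\]
In all other cases, set $Z_1=Z_2$. The displayed probabilities lie strictly between $0$ and $2\beta$. So whenever $Z_2=y_\pm$, both outcomes of the lottery are possible. Together with $\eta>0$, this gives (ii).

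Outside $\{Z_1=*\}$ we have $v_1=v_2$. On that event, $Z_2=y_+$ and $Z_2=y_-$ are equally likely, so $v_1$ is the midpoint of the two values of $v_2$. Therefore
\[
\E[(v_1-v_2)\1_{m=x}]=-\frac\Delta2\Big(\beta-\frac{e_x}\Delta\Big)+\frac\Delta2\Big(\beta+\frac{e_x}\Delta\Big)=e_x.
\]
Hence $\E[(v_1-g)\1_{m=x}]=0$ for all $x$, which is (i).
\end{proof}

\subsubsection*{Step 5: The dialogue}

Let $\Omega$ be the product of the ranges of the $n-1\ge3$ variables in Lemma~\ref{lem:chain}(ii), which we call \emph{coordinates}. Let $\mu$ be their joint law. It has full support. We claim that there is a function $F:\Omega\to\mathbb R$ with
\begin{equation}\label{eq:F}
\E[F\mid s]=g(s)\qquad\text{and}\qquad\E[F\mid Z_{k-1},Z_k]=v_k\quad(1\le k\le n).
\end{equation}
Choosing $F$ is the same as choosing the signed measure $F\mu$.

We first arrange that
\[
\E[F\mid s]=g(s),\qquad\E[F\mid Z_1,Z_2]=v_2,\qquad\E[F\mid Z_k]=v_k\quad(3\le k\le n-1).
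\]
These conditions prescribe the marginal of $F\mu$ on each coordinate, and all the prescribed marginals have total mass $\E g$. To satisfy them, fix a state and place each marginal on the line through that state along which only its own coordinate varies. Then subtract $(n-2)\E g$ at the fixed state.

The conditions imply that $\E[F\mid Z_k]=v_k$ for all $0\le k\le n$. For $k=0$ this is Lemma~\ref{lem:chain}(i), for $k=1$ it is the definition of $v_1$, and for $k=n$ it holds because $\E[g\mid q]=q$.

The case $k=2$ of \eqref{eq:F} already holds. For every other $k$, the variables $Z_{k-1}$ and $Z_k$ are functions of two different coordinates, and different values of $k$ involve different pairs of coordinates. Consider the table with entries $\E[(v_k-F)\1_{Z_{k-1}=x,\,Z_k=y}]$. Its row and column sums vanish, by the previous paragraph and because $\E[v_k\mid Z_{k-1}]=v_{k-1}$. It is therefore a linear combination of tables that have the pattern $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ in two rows and two columns, and zeros elsewhere.

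Each such pattern can be added to $F\mu$ on four states that form a rectangle in the two relevant coordinates and agree in all the others. This changes no marginal on a single coordinate, and no marginal on a different pair of coordinates. So we can correct the tables one at a time, which proves \eqref{eq:F}.

Now place agents $0,1,\dots,n$ on a ring. Agent $k\ge1$ hears agent $k-1$, and her partition is generated by $(Z_{k-1},Z_k)$. Agent $0$ hears agent $n$. At a state with first coordinate $s$, she considers possible all states whose first coordinate $s'$ belongs to the same test as $s$ and satisfies $s'\in R(s)$. Her relation is patterned on $R$.

By \eqref{eq:F}, agent $0$'s estimate of $F$ is $m(s)=Z_0$, and agent $k$'s estimate is $v_k$, which is a function of $Z_k$. So every agent $k\ge1$ already knows what she hears. So does agent $0$, because $v_n=q(s)$ is constant on each test. Hence no relation ever changes. Agents $0$ and $n$ disagree at some state, because $m$ is not constant on the tests of Lemma~\ref{lem:tests}.

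Finally, rescale $F$ affinely so that it takes values in $(0,1)$. Add to the state a coin that nobody observes and that shows heads with probability $F$. The estimates become posterior probabilities of heads, and the dialogue violates (c). \qed

\subsection{Proof of the Corollary}\label{app:corollary}

By Theorem~\ref{thm:main}, all agents have the same final estimate $m$. By induction on $t$, the relations $P_i^t$ do not involve $\theta$, so $m$ is a function of $x=(x_1,\dots,x_N)$. Every agent hears someone, so $m$ is known under every $P_i^\infty$. If $P_i^\infty(\omega)=P_i^\infty(\omega')$, then $\omega$ and $\omega'$ have the same $m$ and, by antisymmetry, the same $x_i$. Proposition~\ref{prop:accuracy}(iii) therefore gives $\E[\theta\mid x_i,m]=m$.

We are now in the situation studied by \citet{MST}, and we give a short proof of their conclusion. Fix a value $p$ of $m$, and let $\nu_\theta$ be the law of $x$ given $\theta$ and $m=p$. Since $\E[\theta\mid x_i,m=p]=p$, each $x_i$ has the same law under $\nu_0$ and $\nu_1$. By conditional independence, $\log(\nu_1/\nu_0)$ is a sum of functions of single signals on the common support of $\nu_0$ and $\nu_1$. Hence
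\[
\sum_x\big(\nu_1(x)-\nu_0(x)\big)\log\frac{\nu_1(x)}{\nu_0(x)}=0.
\]
Every term is non-negative, so $\nu_0=\nu_1$. Thus $\Pr(\theta=1\mid x)=p$ whenever $m(x)=p$. \qed

\subsection{Proof of Theorem \ref{thm:speed}}\label{app:speed}

(i) Write $L_i^t=L(m_i^t)$ and $\kappa=D+1$. If $i$ hears $j$ and $t'>t$, then $m_j^t$ is known under $P_i^{t'}$. By Lemma~\ref{lem:inherit} and Proposition~\ref{prop:accuracy}(ii),
\[
\E(m_i^{t'}-m_j^t)^2\le h\,(L_j^t-L_i^{t'}).
\]
For any $i$ and $j$, possibly equal, there is a directed walk from $j$ to $i$ with at least one and at most $\kappa$ links. Assign strictly increasing times to its vertices, from $t$ to $t+\kappa$. Summing along the walk and using the Cauchy--Schwarz inequality, we get
\[
\E(m_i^{t+\kappa}-m_j^t)^2\le\kappa h\,(L_j^t-L_i^{t+\kappa}).
\]
In particular, $L_i^{t+\kappa}\ge L_1^{t+2\kappa}$ for every $i$. Comparing any two agents at time $t+\kappa$ with agent $1$ at time $t$ now gives
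\[
\max_{i,j}\E(m_i^{t+\kappa}-m_j^{t+\kappa})^2\le4\kappa h\,(L_1^t-L_1^{t+2\kappa}).
\]
Errors lie in $[0,1]$, so the sum of the right-hand side over $t\ge0$ is at most $8\kappa^2h$. The first $\kappa$ rounds contribute at most $\kappa$.

\medskip
(ii) Take the agents' indices modulo $3$, and let $i$ hear $i-1$. Let $b_1,b_2,b_3,z$ be independent and uniform on $\{1,\dots,h\}$, and put $\sigma_i=\1[b_i\ge b_{i-1}]$. An \emph{$i$-block} is a set of three consecutive integers, the first of which is congruent to $i$ modulo $3$. At $(b,z)$, agent $i$ considers $(b',z')$ possible if:
\begin{itemize}
\item $b_{i-1}'=b_{i-1}$, and $z'$ lies in the same $i$-block as $z$;
\item $b_i'\ge b_i$ in case $\sigma_i=1$, and $b_i'\le b_i$ in case $\sigma_i=0$.
\end{itemize}
This relation is nested of depth at most $h$, and $\sigma_i$ is known under it. Define
\[
F=\sum_{j=1}^3\big(b_j-h\sigma_j+\sigma_j\chi_j(z)\big),\qquad
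\chi_j(z)=\begin{cases}z+1&\text{if }z\equiv j-1,\\-z&\text{if }z\equiv j,\\0&\text{if }z\equiv j+1\pmod3.\end{cases}
\]
The average of $\chi_j$ is $1$ on every $j$-block and $0$ on every $i$-block with $i\ne j$.

We compute agent $i$'s initial estimate when her block lies inside $\{1,\dots,h\}$. Averaging $\sum_j(b_j-h\sigma_j)$ over $b_{i+1}$ gives
\[
b_{i-1}+b_i+\tfrac{h+1}2-h\sigma_i-(h+1-b_i)-b_{i-1}=2b_i-h\sigma_i-\tfrac{h+1}2.
\]
Averaging this over the values of $b_i'$ that she considers possible gives $b_i+1-\sigma_i-\frac{h+1}2$. The terms $\sigma_j\chi_j(z)$ contribute $\sigma_i$ in total. Her estimate of $F$ is therefore $b_i-\frac{h-1}2$.

We claim that whenever $2t+3\le z\le h-2t-2$, each agent $i$ has her initial possibility set at time $t$ and announces $b_i-\frac{h-1}2$. The case $t=0$ has just been proved. Suppose the claim holds for $t$, and take a state in the range for $t+1$. Every state that $i$ considers possible is in the range for $t$ and has the same $b_{i-1}$. Agent $i-1$ makes the same announcement at all these states, so $i$ discards none of them. This proves the claim.

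The sums $\sum_jb_j$, $h\sum_j\sigma_j$ and $\sum_j\sigma_j\chi_j(z)$ lie in $[3,3h]$, $[h,3h]$ and $[-h,h+1]$, respectively. So $f=(F-\min F)/(7h)$ takes values in $[0,1]$. If $t\le h/8-1$, then $z$ is in the range for $t$ with probability at least $1/2$, independently of $b$. For the dialogue about $f$, it follows that
\[
\E(m_1^t-m_2^t)^2\ge\frac12\cdot\frac{\E(b_1-b_2)^2}{49h^2}=\frac{h^2-1}{588h^2}\ge\frac1{600}.
\]
\qed

In the continuous example of Section~\ref{sec:speed}, the same two averages give first $2b_i-\sigma_i-1/2$ and then $b_i-1/2$, with no need for the variable $z$.

\end{document}
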